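# Bounds on non-standard neutrino interactions with free up- and down-quark couplings from CONUS+, COHERENT and neutrino-proton scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent elastic neutrino-nucleus scattering (CEνNS) measures essentially one combination of the vector non-standard interactions (NSI) with up and down quarks. Its bounds are therefore lost when both couplings are free. We show that the neutrino-antineutrino asymmetry of elastic scattering off protons supplies the missing combination. This asymmetry is linear in the diagonal NSI and independent of the off-diagonal ones. We combine its measurement by BNL E734 with the 2026 germanium results of CONUS+ and COHERENT. For muon-flavor NSI we find $\varepsilon^u_{\mu\mu}=0.031\pm0.076$ and $\varepsilon^d_{\mu\mu}=-0.032\pm0.074$ at 90% CL, once a second solution is removed by atmospheric data. These intervals are 1.8 times narrower than the best ones available for GeV-scale mediators, derived from NOvA. Along the degenerate direction they are about ten times narrower than what CEνNS can reach with its present targets. We also bound flavor-universal NSI, and the whole muon row of both NSI matrices with all other entries free.

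## 1 Introduction

At momentum transfers of tens of MeV, a neutrino scatters off the total weak charge of a nucleus. CEνNS thus tests the vector couplings of neutrinos to quarks directly [1]. Coloma et al. [2] combined Dresden-II reactor data with COHERENT data and showed that the two sources together separate electron-flavor from muon-flavor NSI (see also [3]). They also noted the limit of this approach: no useful bound remains if the couplings to up and down quarks vary independently.

The data have since improved. COHERENT [4] and CONUS+ [5] have each measured the germanium cross section to about 15%, and the NSI fits have been updated [6–8]. The degeneracy persists, because all available targets have similar neutron-to-proton ratios [6, 9]. Oscillation data [10] help only in part. They are blind to flavor-universal couplings, and matter in the Earth is almost isoscalar.

The most recent progress is due to Gehrlein, Hoefken Zink, Machado and Pinheiro [11]. From neutral-current (NC) and charged-current (CC) events at NOvA they obtain

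$$
\varepsilon^u_{\mu\mu}\in(-0.18,\,0.10),\qquad \varepsilon^d_{\mu\mu}\in(-0.10,\,0.17)\qquad(90\%\ \text{CL}),\tag{1.1}
$$

for mediators heavier than about 1 GeV. To our knowledge these are the best bounds at that scale with both couplings free. The bounds from deep inelastic scattering (DIS) [12, 13] assume a contact interaction at much larger momentum transfers.

In this paper we improve on eq. (1.1) by pairing CEνNS with the interference between weak magnetism and the axial current in $\nu p\to\nu p$. The observable that isolates this interference is an elastic analogue of the Paschos-Wolfenstein ratio [14]. It was proposed in ref. [15] to study nucleon strangeness, and extracted from the E734 data [16] in ref. [17]. Elastic scattering also entered the early determinations of NC couplings [18], and NSI effects on it were studied in refs. [19, 20]. Our contribution is the combination of the asymmetry with two CEνNS rates on the same element, and the bounds that follow. The combined fit can be solved in closed form.

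Section 2 derives the observables and section 3 describes the data. Section 4 gives the bounds and section 5 concludes. Appendix A treats the difference between the two E734 beams.

## 2 Phenomenological framework

### 2.1 Non-standard interactions in coherent scattering

We consider vector NSI with quarks,

$$
\mathcal L_{\rm NSI}=-\sqrt2\,G_F\sum_{q=u,d}\sum_{\alpha,\beta}\varepsilon^q_{\alpha\beta}\,(\bar\nu_\alpha\gamma_\rho P_L\nu_\beta)(\bar q\gamma^\rho q),\tag{2.1}
$$

normalized as in ref. [2]. The Hermitian matrices $\varepsilon^u$ and $\varepsilon^d$ contain 18 real parameters. Axial and CC couplings keep their Standard Model (SM) values. The nucleon weak charges are the flavor matrices

$$
g^p=\tfrac12-2\sin^2\theta_W+2\varepsilon^u+\varepsilon^d,\qquad g^n=-\tfrac12+\varepsilon^u+2\varepsilon^d,\tag{2.2}
$$

with $\sin^2\theta_W=0.23868$.

For germanium, $N/Z=40.71/32$. The weak charge per proton is

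$$
c\equiv g^p+\frac NZ\,g^n=c_0+\delta c,\qquad c_0=-0.6135,\qquad \delta c=3.272\,\varepsilon^u+3.544\,\varepsilon^d .\tag{2.3}
$$

For a matrix $X$ we write $\|X\|_\alpha^2=\sum_\beta|X_{\beta\alpha}|^2$. The CEνNS rate of flavor $\alpha$, relative to the SM, is [1]

$$
\rho_\alpha=\|c\|_\alpha^2/c_0^2 .\tag{2.4}
$$

The spread in $N$ among isotopes adds $0.003\,\|g^n\|^2_\alpha$ to $\|c\|^2_\alpha$, which we neglect.

The degenerate direction is $\delta c=0$, that is, $\varepsilon^d=-0.923\,\varepsilon^u$. Along it the charge per proton of CsI ($N/Z=76/54$) is $-0.681-0.114\,\varepsilon^u$. The CsI rate therefore changes by a fraction $0.34\,\varepsilon^u$, and the argon rate by only $-0.14\,\varepsilon^u$. The CsI cross section is known to about 15% [21], so a comparison of targets gives

$$
\sigma(\varepsilon^u)\simeq0.45 .\tag{2.5}
$$

### 2.2 Elastic scattering off protons

Let $E$ be the neutrino energy, $m_N$ the nucleon mass and $\tau=Q^2/4m_N^2$. For massless leptons the elastic cross section is [22]

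$$
\frac{d\sigma^{\nu,\bar\nu}}{dQ^2}=\frac{G_F^2m_N^2}{8\pi E^2}\left[A\pm BW+CW^2\right],\qquad W=4\left(\frac E{m_N}-\tau\right),
$$

where, in terms of the axial and Sachs form factors,

$$
A=4\tau\left[(1+\tau)G_A^2+\tau G_M^2-G_E^2\right],\quad B=4\tau G_AG_M,\quad C=\frac14\left[G_A^2+\frac{G_E^2+\tau G_M^2}{1+\tau}\right].
$$

Define $a=\sqrt{1+\tau}\,G_A$, $m=\sqrt\tau\,G_M$, $e=G_E$ and $x=W/\big(4\sqrt{\tau(1+\tau)}\big)$. The physical region is $x\ge1$. Substituting, and allowing complex vector couplings, gives

$$
\frac{d\sigma^{\nu,\bar\nu}}{dQ^2}=\frac{G_F^2Q^2}{8\pi E^2}\Big[(x^2+1)\big(a^2+|m|^2\big)+(x^2-1)|e|^2\pm4x\,a\,{\rm Re}\,m\Big].\tag{2.6}
$$

For CC quasielastic scattering, eq. (2.6) is multiplied by $|V_{ud}|^2=0.949$. The form factors are then the isovector ones, $G_A^V$ and $G^V_{E,M}=G^p_{E,M}-G^n_{E,M}$.

For $\nu_\mu p\to\nu_\beta p$, isospin symmetry gives $G_{E,M}=g^p_{\beta\mu}G^p_{E,M}+g^n_{\beta\mu}G^n_{E,M}$, up to a small strange-quark term. Hence

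$$
G_M=y_{\beta\mu}\,G_M^V,\qquad G_A=\frac k2\,\delta_{\beta\mu}\,G_A^V,\qquad y\equiv\frac{g^p-\lambda g^n}{1+\lambda},\tag{2.7}
$$

where $\lambda=-G_M^n/G_M^p$ and $k=1-G_A^s/G_A^V$. With $\lambda=0.685$,

$$
y=y_0+\delta y,\qquad y_0=0.217,\qquad\delta y=0.780\,\varepsilon^u-0.220\,\varepsilon^d .\tag{2.8}
$$

We now sum over $\beta$ and subtract the antineutrino cross section from the neutrino one. Antineutrinos have the complex conjugate couplings, so the first two terms of eq. (2.6) cancel. The last term contains the axial form factor, which vanishes unless $\beta=\mu$. Therefore

$$
\mathcal A\equiv\frac{\sigma^\nu_{\rm NC}-\sigma^{\bar\nu}_{\rm NC}}{\sigma^\nu_{\rm CC}-\sigma^{\bar\nu}_{\rm CC}}=\frac{k\,y_{\mu\mu}}{2|V_{ud}|^2}.\tag{2.9}
$$

No expansion in the NSI has been made. The off-diagonal coefficients, the electric form factors and the axial mass have all dropped out. If the cross sections are integrated over $Q^2$ and over a common flux, the right-hand side is averaged with a positive weight, namely the CC difference.

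Equations (2.3) and (2.8) can be inverted, entry by entry:

$$
\varepsilon^u=0.063\,\delta c+1.017\,\delta y,\qquad\varepsilon^d=0.224\,\delta c-0.939\,\delta y .\tag{2.10}
$$

The asymmetry thus acts like a target with $N/Z=-0.685$, because the neutron magnetic moment is negative. Its lever arm against germanium is 1.96, compared with 0.135 for CsI.

## 3 Data analysis

We use published integrated rates and treat their errors as Gaussian.

### 3.1 The CONUS+ and COHERENT experiments

CONUS+ observes $1565\pm155$ events, against a SM prediction of $1701\pm198$ [5]. This gives

$$
\rho_e=0.92\pm0.14 .\tag{3.1}
$$

COHERENT finds a germanium cross section of $1.00\pm0.14$ times the SM value [4]. Its three flux components have equal intensity and contribute approximately in proportion to $\langle E^2\rangle$. This is 888, 1116 and 1489 MeV² for $\nu_\mu$, $\nu_e$ and $\bar\nu_\mu$, so

$$
0.32\,\rho_e+0.68\,\rho_\mu=1.00\pm0.14 .\tag{3.2}
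$$

The threshold and the form factor modify these weights slightly. A shift of 0.02 would change the central value of $\rho_\mu$ by less than 0.01.

Both detectors are made of germanium, so the same $\rho_e$ appears in both equations for any NSI. We profile over it as a free parameter, which can only enlarge the allowed region, and obtain

$$
\rho_\mu=1.038\pm0.216 .\tag{3.3}
$$

For flavor-universal NSI, $\rho_e=\rho_\mu\equiv\rho$, and the average of the two measurements is $\rho=0.960\pm0.099$.

### 3.2 The E734 experiment

E734 measured the following flux-averaged ratios for $0.5<Q^2<1.0$ GeV² [16, 17]:

$$
\begin{aligned}
R_\nu&=\sigma^\nu_{\rm NC}/\sigma^\nu_{\rm CC}=0.153\pm0.007\pm0.017,\\
R_{\bar\nu}&=\sigma^{\bar\nu}_{\rm NC}/\sigma^{\bar\nu}_{\rm CC}=0.218\pm0.012\pm0.023,\\
R&=\sigma^{\bar\nu}_{\rm NC}/\sigma^\nu_{\rm NC}=0.302\pm0.019\pm0.037 .
\end{aligned}\tag{3.4}
$$

The CC antineutrino-to-neutrino ratio is then $r=RR_\nu/R_{\bar\nu}=0.212$. The resulting asymmetry is [17]

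$$
\mathcal A=\frac{R_\nu-rR_{\bar\nu}}{1-r}=0.136\pm0.008\pm0.019 .\tag{3.5}
$$

We adopt the acceptance corrections and background subtraction of the collaboration. Most target protons were bound in carbon, but ref. [17] finds nuclear effects on the asymmetry to be negligible. We assign the theory errors of table 1. They sum in quadrature to 9%, which we round up to 10%.

| Source | Input | Error on $y_{\mu\mu}$ |
|---|---|---|
| Strange axial form factor | $k=1.04\pm0.04$, covering ref. [23] | 4% |
| Strange magnetic form factor | $\lvert G_M^s\rvert\lesssim0.02$ [24] | 4% |
| Magnetic form factor ratio | $\lambda=0.685\pm0.03$ [25] | 2% |
| Difference between beams | appendix A | 3% |
| Radiative and muon-mass corrections | allowance | 3% |
| Nuclear effects | allowance | 5% |

**Table 1.** Theory errors assigned to eq. (2.9).

Equation (2.9) then gives $y_{\mu\mu}=0.248\pm0.038\,(\text{exp})\pm0.025\,(\text{th})$, or

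$$
\delta y_{\mu\mu}=0.031\pm0.045 .\tag{3.6}
$$

## 4 Results

The combined test statistic is

$$
\chi^2=\left(\frac{\|c\|_\mu^2/c_0^2-1.038}{0.216}\right)^2+\left(\frac{\delta y_{\mu\mu}-0.031}{0.045}\right)^2 .\tag{4.1}
$$

Its minimum is zero, and the SM has $\chi^2=0.5$. All NSI intervals below are at 90% CL (1 dof, two-sided, $\Delta\chi^2=2.71$).

In the allowed region $\rho_\mu\ge0.683$. Using $|\sqrt\rho-\sqrt{\rho'}|=|\rho-\rho'|/(\sqrt\rho+\sqrt{\rho'})$, we find that this region lies inside the ellipse

$$
\left(\frac{\|c\|_\mu-0.625}{0.072}\right)^2+\left(\frac{\delta y_{\mu\mu}-0.031}{0.045}\right)^2\le2.71 .\tag{4.2}
$$

By the Cauchy-Schwarz inequality, a combination $b_1\|c\|_\mu+b_2\,\delta y_{\mu\mu}$ departs from its central value there by at most

$$
1.645\,\sqrt{(0.072\,b_1)^2+(0.045\,b_2)^2}.\tag{4.3}
$$

### 4.1 Bounds on flavor-diagonal interactions

For diagonal NSI, $c_{\mu\mu}=\mp\|c\|_\mu$. The central value of $\delta c_{\mu\mu}$ is thus $-0.012$ (solution A) or $1.238$ (solution B). Equations (2.10) and (4.3) give

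$$
\begin{aligned}
\text{A:}\quad&\varepsilon^u_{\mu\mu}=0.031\pm0.076,&\quad&\varepsilon^d_{\mu\mu}=-0.032\pm0.074,\\
\text{B:}\quad&\varepsilon^u_{\mu\mu}=0.110\pm0.076,&&\varepsilon^d_{\mu\mu}=+0.248\pm0.074 .
\end{aligned}\tag{4.4}
$$

The $ee$ and $\tau\tau$ coefficients are arbitrary here.

Solution B gives $\nu_\mu$ an extra potential in the Earth of about 1.1 times the standard matter potential. Atmospheric data limit the difference between the $\nu_\tau$ and $\nu_\mu$ potentials to a few percent of the standard one [10, 26]. Solution B is therefore excluded unless the $\tau\tau$ coefficients compensate it.

For muon-flavor NSI only solution A remains. Table 2 compares it with ref. [11], whose fit also includes oscillation data.

| | NOvA CC+NC [11] | This work | Ratio of widths |
|---|---|---|---|
| $\varepsilon^u_{\mu\mu}$ | $(-0.18,\,0.10)$ | $(-0.045,\,0.107)$ | 1.8 |
| $\varepsilon^d_{\mu\mu}$ | $(-0.10,\,0.17)$ | $(-0.106,\,0.042)$ | 1.8 |

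**Table 2.** Allowed ranges at 90% CL with both quark couplings free.

The lower limit on $\varepsilon^u_{\mu\mu}$ and the upper limit on $\varepsilon^d_{\mu\mu}$ each improve by a factor of four. The opposite limits are essentially unchanged. The gain does not hinge on our theory error: doubling it to 20% gives widths of 0.21 and 0.20, against 0.28 and 0.27 in eq. (1.1).

Along the degenerate direction $\delta y=0.98\,\varepsilon^u$, so $\sigma(\varepsilon^u)=0.046$. This is ten times smaller than eq. (2.5).

### 4.2 Bounds on flavor-universal interactions

Couplings of the form $\varepsilon^q_{\alpha\beta}=\varepsilon^q\delta_{\alpha\beta}$ affect neither oscillations nor the flavor dependence of NC rates on which ref. [11] is based. Repeating the steps above with $\rho=0.960\pm0.099$ gives $|c|=0.601\pm0.033$, and

$$
\begin{aligned}
\text{A:}\quad&\varepsilon^u=0.032\pm0.075,&\quad&\varepsilon^d=-0.026\pm0.071,\\
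\text{B:}\quad&\varepsilon^u=0.108\pm0.075,&&\varepsilon^d=+0.243\pm0.071 .
\end{aligned}\tag{4.5}
$$

The two long CEνNS bands shrink to two small regions. Oscillations cannot remove solution B in this case.

The point $(\varepsilon^u,\varepsilon^d)=(-0.364,\,0.682)$ reverses the signs of both nucleon weak charges. At tree level it cannot be distinguished from the SM by oscillations, or by CEνNS on any target. It predicts $y_{\mu\mu}=-0.217$, which is ten standard deviations from the measured value.

### 4.3 Bounds for arbitrary flavor structure

We now let all 18 parameters vary. Equation (4.2) still holds, and $-\|c\|_\mu\le c_{\mu\mu}\le\|c\|_\mu$. Both coefficients of $\delta c$ in eq. (2.10) are positive. The lower limits are therefore those of solution A and the upper limits are those of solution B:

$$
-0.045<\varepsilon^u_{\mu\mu}<0.186,\qquad-0.106<\varepsilon^d_{\mu\mu}<0.322 .\tag{4.6}
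$$

This uses no oscillation data. It also does not assume that $\varepsilon^u$ and $\varepsilon^d$ are proportional, as the global fit of ref. [10] does.

The off-diagonal entries are bounded by the sum of the neutrino and antineutrino cross sections. From eq. (3.4),

$$
\Sigma\equiv|V_{ud}|^2\,\frac{R_\nu+rR_{\bar\nu}}{1+r}=0.156\pm0.024 .\tag{4.7}
$$

Here we added the errors of the two ratios linearly and then included the 10% theory error in quadrature.

The quantity $\Sigma$ is a weighted mean of the NC-to-CC ratio of the first two terms of eq. (2.6). Let $t=a^2/m^2$ and $z=e^2/m^2$ be built from the CC form factors. We drop the non-negative NC electric term and use $x^2-1<x^2+1$. The ratio is then at least

$$
\frac{k^2t/4+\|y\|_\mu^2}{1+t+z}.
$$

A mean cannot lie below the minimum, so at some $Q^2$ in the measured range

$$
\|y\|_\mu^2\le\Sigma\,(1+z)-(k^2/4-\Sigma)\,t .\tag{4.8}
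$$

We take dipole form factors with $G_A^V(0)=1.27$, $G_M^V(0)=4.706$, $M_V^2=0.71$ GeV² and $M_A\ge1$ GeV. They give $t\ge0.69$ and $z\le0.32$ throughout the range. We relax these to 0.64 and 0.33 to allow for departures from the dipole form.

At $\Delta\chi^2\le2.71$ we have $\Sigma\le0.196$, and hence $\|y\|_\mu\le0.462$. Equation (3.3) likewise gives $\|c\|_\mu\le0.724$. The triangle inequality applied to eq. (2.10) yields

$$
\sqrt{|\varepsilon^u_{e\mu}|^2+|\varepsilon^u_{\tau\mu}|^2}<0.52,\qquad\sqrt{|\varepsilon^d_{e\mu}|^2+|\varepsilon^d_{\tau\mu}|^2}<0.60 .\tag{4.9}
$$

These limits are loose, but they hold for any phases. With eq. (4.6), they bound ten of the 18 real parameters regardless of the other eight.

### 4.4 Dependence on the mediator mass

For a mediator of mass $M$, the NSI are multiplied by $M^2/(M^2+Q^2)$. The asymmetry is linear in the NSI and averages this factor with a positive weight over $Q^2\le1$ GeV². Equation (3.6) therefore implies

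$$
-0.043\,\xi<\delta y_{\mu\mu}<0.105\,\xi,\qquad\xi=1+\frac{1\ {\rm GeV}^2}{M^2}.\tag{4.10}
$$

The CEνNS inputs are practically unaffected for $M\gtrsim0.3$ GeV. It follows that:

- our intervals are narrower than eq. (1.1) for $M\gtrsim1.2$ GeV, even if the propagator is ignored for NOvA;
- our precision exceeds that of eq. (2.5) for $M\gtrsim0.35$ GeV;
- the sign-reversed point of section 4.2 is excluded at more than $3\sigma$ for $M\ge0.6$ GeV.

For $M\gtrsim10$ GeV the same argument applies to DIS on isoscalar targets. Each chiral coupling $g^q_{L,R}$ shifts by $\varepsilon^q/2$. The combination $g_L^2-g_R^2$, summed over $u$, $d$ and final flavors, then shifts by

$$
\Delta=\tfrac12\left(\varepsilon^u_{\mu\mu}-\varepsilon^d_{\mu\mu}\right),
$$

since the quadratic terms cancel again.

The averages tabulated in ref. [27] are $g_L^2=0.3005\pm0.0028$ and $g_R^2=0.0329\pm0.0030$, against SM values of 0.3034 and 0.0302. Adding the errors linearly covers any correlation and gives $\Delta=-0.0056\pm0.0058$. Together with eq. (2.3),

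$$
\varepsilon^u_{\mu\mu}=0.147\,\delta c_{\mu\mu}+1.040\,\Delta,\qquad\varepsilon^d_{\mu\mu}=0.147\,\delta c_{\mu\mu}-0.960\,\Delta .
$$

For diagonal NSI, solution B now has $(g_L^u,g_L^d)\simeq(0.434,-0.335)$. The angle defined by $\tan\theta_L=g_L^u/g_L^d$ would be 2.23, whereas the measured value is $2.500\pm0.035$ [27]. Only solution A survives:

$$
\begin{aligned}
\text{diagonal:}\quad&\varepsilon^u_{\mu\mu}=-0.008\pm0.020,&\quad&\varepsilon^d_{\mu\mu}=0.004\pm0.020,\\
\text{universal:}\quad&\varepsilon^u=-0.004\pm0.013,&&\varepsilon^d=0.007\pm0.012 .
\end{aligned}\tag{4.11}
$$

The DIS-based limits of ref. [13] are about 0.04, although that fit also allows axial NSI. Earlier COHERENT data were combined with DIS in the electroweak fit of ref. [28]. We have not recast DIS for finite $M$, and such a recast could compete with eq. (4.10) at masses of a few GeV or below.

## 5 Summary and conclusions

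Reactor and spallation data separate the flavors of NSI [2], but not the quarks to which they couple. The neutrino-antineutrino asymmetry on protons separates the quarks, and it does so for any flavor structure.

For GeV-scale mediators, the resulting bounds on $\varepsilon^u_{\mu\mu}$ and $\varepsilon^d_{\mu\mu}$ are 1.8 times narrower than those from NOvA. The precision along the CEνNS degenerate direction improves tenfold, including for flavor-universal couplings. The whole muon row stays bounded when all vector NSI with up and down quarks are free.

The analysis rests on published integrated rates, Gaussian errors and SM axial couplings. It does not improve the bounds on independent $ee$, $e\tau$ or $\tau\tau$ coefficients, on magnetic moments, or on mediators lighter than about 0.35 GeV. Its largest uncertainty is the systematic error of E734, so a modern measurement of the asymmetry would tighten the bounds directly.

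## A Effect of the different beam spectra

The E734 neutrino and antineutrino beams had mean energies of 1.3 and 1.2 GeV. The cancellation in eq. (2.9) is therefore not exact. We estimate the residue at $Q^2=0.7$ GeV², where the coefficients of eq. (2.6), in GeV⁻², are:

| $E$ (GeV) | $(x^2+1)/E^2$ | $(x^2-1)/E^2$ | $4x/E^2$ |
|---|---|---|---|
| 1.3 | 4.091 | 2.907 | 5.756 |
| 1.2 | 4.096 | 2.708 | 6.148 |

The difference of cross sections is proportional to

$$
11.9\,a\,{\rm Re}\,m-0.006\,(a^2+|m|^2)+0.20\,|e|^2 .
$$

The factor 11.9 cancels in $\mathcal A$. For CC scattering $(a,m,e)\simeq(0.50,0.53,0.20)$, and the last two terms amount to 0.2% of the first. For NC scattering they stay below 1%, even at solution B, where $(a,m,e)\simeq(0.26,0.13,0.13)$.

The near equality in the first column is not special to monochromatic beams. That coefficient is proportional to

$$
1-2\tau\frac{m_N}{E}+\tau(1+2\tau)\frac{m_N^2}{E^2}.
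$$

This is stationary at $E=1.31$ GeV and stays between 0.86 and 1.01 at all energies above threshold.

Different fractions of the two fluxes below threshold would rescale $r$. Since $\partial\mathcal A/\partial r=(R_\nu-R_{\bar\nu})/(1-r)^2=-0.10$, even a 20% change in $r$ moves $\mathcal A$ by only 3%. This is the error assigned in table 1.
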